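\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\LH}{\mathtt{H}}
\newcommand{\LI}{\mathtt{I}}
\newcommand{\pg}{\operatorname{pg}}
\newcommand{\conv}{\operatorname{conv}}

\title[Plane graphs and interior points]
{The least number of plane graphs \\ on point sets with interior points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The least number of plane graphs on a set in general position with $h$
hull vertices and $i$ interior points is studied. An explicit lower bound
is obtained for each number of edges. It is shown to be the exact minimum
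when $i \leq h$, and the extremal sets are described. As a consequence,
a set of $n$ points with $o(n)$ hull vertices carries $\Omega(19.31^n)$
plane graphs. The best previous bound for small hulls was
$\Omega(12.24^n)$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
This article deals with an extremal problem on noncrossing configurations.
Let $P$ be a set of $n$ points in the plane, no three on a line. A
{\em plane graph} on $P$ is a set of segments with endpoints in $P$, no two
of which cross. We denote by $\pg(P)$ the number of these graphs. When $P$
is in convex position, $\pg(P)$ is of order $n^{-3/2}\alpha^n$ \cite{FN99},
where
\begin{equation*}
    \alpha := 6 + 4\sqrt{2} = 11.656\dots,
\end{equation*}
and no set of $n$ points has fewer plane graphs \cite{AHH07}.
\smallskip

It is then natural to ask how many additional plane graphs are forced by
the presence of interior points. Lovvorn, Murillo-Espinoza, and Sheffer
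\cite{LMS24} suggested that sets with a small convex hull have many more
plane graphs than sets in convex position. The best known example with a
triangular hull has growth rate $2\alpha = 23.313\dots$. The first
nontrivial lower bound is due to Chen, Saini, Sheffer, and Zhang
\cite{CSSZ26}. By a charging argument, they proved that
$\pg(P) = \Omega(12.24^n)$ when the hull has $O(n/\log n)$ vertices.
\smallskip

We consider here hulls of any size. Suppose that $P$ has $h$ hull vertices
and $i$ interior points. First, we give an explicit polynomial $L_{h,i}(x)$
whose coefficient of $x^k$ is a lower bound for the number of plane graphs
on $P$ with $k$ edges (Theorem \ref{thm:bound}). Next, we prove that
$\pg(P) = L_{h,i}(1)$ exactly when $P$ is quasi-convex, which means that
each interior point is close, in a precise sense, to an edge of the hull
(Theorem \ref{thm:equality}). Such sets exist if and only if $i \leq h$.
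This solves the minimization problem whenever at least half of the points
are on the hull.
\smallskip

We then deduce that there is an absolute constant $c > 0$ such that
\begin{equation*}
    \pg(P) \geq c \, n^{-3/2} \alpha^h \beta^i,
    \qquad \beta := 8 + 8\sqrt{2} = 19.313\dots,
\end{equation*}
for all $h$ and $i$ (Theorem \ref{thm:growth}). This gives $\Omega(19.31^n)$
plane graphs when $h = o(n)$, and it already exceeds the bound of
\cite{CSSZ26} when one tenth of the points are interior. We do not determine
the minimum when $i > h$. In particular, the least growth rate for small
hulls is only shown to lie between $\beta$ and $2\alpha$.
\smallskip

The closest earlier argument is the one by which Kupavskii, Volostnov, and
Yarovikov \cite{KVY21} proved that convex position minimizes the number of
partial triangulations (see also \cite{FS21}). From it we take the plan of
the induction: the points are sorted around a hull vertex, a polygonal line
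is cut into concave pieces, and a supermultiplicative inequality is applied.
The notions of close point and quasi-convex set also come from \cite{KVY21}.
To keep track of interior points during the induction, we attach polynomials
to words on two letters. They are defined by weighted Motzkin paths, as in
\cite{Fla80}, and they are analogous to the inclusion-exclusion formulas for
triangulations of almost convex polygons \cite{HN97,BM10}. The main point is
that an interior point which becomes a hull vertex of a piece brings a gain,
and this gain pays for a cut which is no longer available at that point.
\smallskip

The text has three parts. The polynomials attached to words are studied in
Section \ref{sec:words}. In Section \ref{sec:bound}, we decompose a point set
into blocks and prove the lower bound. The extremal sets and the growth rates
are the subject of Section \ref{sec:extremal}.
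\medskip

\section{Polynomials attached to words} \label{sec:words}
This Section contains the algebraic part of the proof. We attach a polynomial
to each word on two letters, and we establish an identity and an inequality
about the ways of cutting a word into factors.
\medskip

\subsection{Weighted Motzkin paths}
We set $[m] := \{1, \dots, m\}$. For $f, g \in \mathbb{Z}[x]$, we write
$f \succeq g$ if all coefficients of $f - g$ are nonnegative. Such inequalities
between polynomials with nonnegative coefficients can be added and multiplied.

\subsubsection{Definition}
All words are on the alphabet $\{\LH, \LI\}$, whose letters will stand for hull
vertices and interior points. A {\em Motzkin path} is a sequence of up, down,
and level steps which starts and ends at height $0$ and never goes below $0$.
Given a word $w = w_1 \dots w_m$, we weight the Motzkin paths of length $m$ as
follows. An up step has weight $1$ and a down step has weight $x(1 + x)$. If the
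$j$th step is level, its weight is given by Table \ref{tab:weights}.
\begin{table}[ht]
    \centering
    \begin{tabular}{c|c|c}
        Letter $w_j$ & At height $0$ & At positive height \\ \hline \hline
        $\LH$ & $1 + x$ & $1 + 2x$ \\
        $\LI$ & $1$ & $1 + x$
    \end{tabular}
    \bigskip
    \caption{The weights of the level steps.}
    \label{tab:weights}
\end{table}

The weight of a path is the product of the weights of its steps, and $\Phi(w)$
is the sum of the weights of all Motzkin paths of length $m$. Thus
$\Phi(w) \succeq 0$, and $\Phi$ takes the value $1$ on the empty word.

\subsubsection{First properties}
Let $\varphi : \mathbb{Z}[x][t] \to \mathbb{Z}[x]$ be the
$\mathbb{Z}[x]$-linear map defined by $\varphi(t^k) := \Phi(\LH^k)$.

\begin{Lemma} \label{lem:basic}
    If a word $w$ has $a$ letters $\LH$ and $b$ letters $\LI$, then
    \begin{equation} \label{eq:umbral}
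        \Phi(w) = \varphi\left(t^a (t - x)^b\right).
    \end{equation}
    Moreover, for any words $u$ and $v$,
    \begin{equation} \label{eq:exchange}
        \Phi(u \LH v) \succeq \Phi(u \LI v) + x \, \Phi(u) \Phi(v).
    \end{equation}
\end{Lemma}
\begin{proof}
    Let $J$ be the infinite tridiagonal matrix whose entry $(k, \ell)$ is the
    weight, for the letter $\LH$, of a step from height $k$ to height $\ell$.
    By Table \ref{tab:weights}, the corresponding matrix for the letter $\LI$
    is $J - x \operatorname{Id}$. These two matrices commute, so $\Phi(w)$ is
    the entry $(0, 0)$ of $J^a (J - x \operatorname{Id})^b$. This proves
    \eqref{eq:umbral}.
    \smallskip

    It follows that $\Phi(u \LH v) = \Phi(u \LI v) + x \, \Phi(uv)$. Among the
    paths counted by $\Phi(uv)$, those which are at height $0$ after $|u|$ steps
    have total weight $\Phi(u) \Phi(v)$. Hence
    $\Phi(uv) \succeq \Phi(u) \Phi(v)$, which gives \eqref{eq:exchange}.
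\end{proof}

\subsubsection{Generating series}
Let $F := \sum_{k \geq 0} \varphi(t^k) z^k$. Let $M$ be the analogous series
in which all level steps have weight $1 + 2x$, including those at height $0$.
Splitting a path at its returns to height $0$, one finds
\begin{equation} \label{eq:returns}
    \frac{1}{F} = 1 - (1 + x) z - x(1 + x) z^2 M,
    \qquad
    \frac{1}{M} = 1 - (1 + 2x) z - x(1 + x) z^2 M.
\end{equation}
The difference of these two equations gives
\begin{equation} \label{eq:M}
    M = F + xz F M.
\end{equation}
The first one reads $F = 1 + (1 + x) z (F + xzFM)$, so that
\begin{equation} \label{eq:F}
    F = 1 + (1 + x) z M.
\end{equation}
Let us multiply \eqref{eq:M} by $1 + x$, use \eqref{eq:F}, and extract the
coefficient of $z^m$. We obtain, for all $m \geq 0$,
\begin{equation} \label{eq:recurrence}
    \varphi(t^{m + 1}) = (1 + x) \, \varphi(t^m)
    + x \sum_{a + b = m - 1} \varphi(t^a) \, \varphi(t^{b + 1}).
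\end{equation}
\medskip

\subsection{Cutting words}
Let $w$ be a word of length $m$ and let $A \subseteq [m]$. Deleting the letters
whose positions are in $A$ breaks $w$ into $|A| + 1$ factors, which may be empty.
We denote by $\Phi_A(w)$ the product of the values of $\Phi$ on these factors.
For instance,
$\Phi_{\{2, 3\}}(\LH \LI \LI \LH \LI) = \Phi(\LH) \, \Phi(\LH \LI)$.

\subsubsection{The sum over all cuts}

\begin{Proposition} \label{prop:cuts}
    For any word $w$ of length $m$,
    \begin{equation} \label{eq:cuts}
        \Phi(\LH w) = (1 + x) \sum_{A \subseteq [m]} x^{|A|} \, \Phi_A(w).
    \end{equation}
\end{Proposition}
\begin{proof}
    Let $\psi : \mathbb{Z}[x][t_1, t_2] \to \mathbb{Z}[x]$ be the
    $\mathbb{Z}[x]$-linear map sending $t_1^a t_2^b$ to
    $\varphi(t^a) \varphi(t^{b + 1})$. By linearity, \eqref{eq:recurrence}
    implies that, for any polynomial $g(t)$,
    \begin{equation}
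        \varphi(t g) = (1 + x) \, \varphi(g)
        + x \, \psi\left(\frac{g(t_1) - g(t_2)}{t_1 - t_2}\right).
    \end{equation}
    Take $g := \prod_{j \in [m]} (t - \lambda_j)$, where $\lambda_j := 0$ if
    $w_j = \LH$ and $\lambda_j := x$ if $w_j = \LI$. By telescoping,
    \begin{equation}
        \frac{g(t_1) - g(t_2)}{t_1 - t_2}
        = \sum_{j \in [m]} \; \prod_{k < j} (t_1 - \lambda_k)
        \prod_{k > j} (t_2 - \lambda_k).
    \end{equation}
    In view of \eqref{eq:umbral}, this yields
    \begin{equation} \label{eq:first_cut}
        \Phi(\LH w) = (1 + x) \, \Phi(w) + x \sum_{j \in [m]}
        \Phi(w_1 \dots w_{j - 1}) \, \Phi(\LH w_{j + 1} \dots w_m).
    \end{equation}
    We conclude by induction on $m$. The first term of \eqref{eq:first_cut} is
    the contribution of $A = \emptyset$ to \eqref{eq:cuts}. By the induction
    hypothesis, the term of index $j$ is the contribution of the sets $A$ whose
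    least element is $j$.
\end{proof}

\subsubsection{Absorption of cuts}

\begin{Proposition} \label{prop:absorption}
    Let $w$ be a word and let $C$ be a set of positions at which $w$ has the
    letter $\LI$. Let $w'$ be obtained from $w$ by changing some letters $\LI$
    into $\LH$, including all those with position in $C$. Then
    \begin{equation}
        \Phi(w') \succeq \sum_{D \subseteq C} x^{|D|} \, \Phi_D(w).
    \end{equation}
\end{Proposition}
\begin{proof}
    By \eqref{eq:exchange}, changing a letter $\LI$ into $\LH$ decreases no
    coefficient of $\Phi$. We may therefore assume that only the positions in
    $C$ are changed. We use induction on $|C|$, the case $C = \emptyset$ being
    trivial. Let $c$ be the least element of $C$ and write $w' = u \LH v$, where
    $u$ has length $c - 1$. By \eqref{eq:exchange},
    \begin{equation}
        \Phi(w') \succeq \Phi(u \LI v) + x \, \Phi(u) \Phi(v).
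    \end{equation}
    The induction hypothesis for $w$ and $C \setminus \{c\}$ shows that the first
    term dominates the sum over the sets $D$ not containing $c$. The induction
    hypothesis for the suffix of $w$ which follows position $c$ shows that the
    second term dominates the sum over the sets $D$ containing $c$.
\end{proof}
\medskip

\section{The lower bound} \label{sec:bound}
We now turn to point sets. After removing a hull vertex, we cut the remaining
points into blocks, and we build plane graphs on the whole set from plane graphs
on the blocks. The results of Section \ref{sec:words} are then used to sum over
all the decompositions.
\medskip

\subsection{Blocks and roofs}

\subsubsection{Notation}
All point sets are finite, have at least two points, and have no three points
on a line. For such a set $P$, let $h(P)$ be the number of vertices of $\conv(P)$
and let $i(P)$ be the number of other points. A {\em triangulation} of $P$ is a
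maximal plane graph on $P$. By Euler's formula, it has
\begin{equation}
    e(P) := 2 |P| - 3 + i(P)
\end{equation}
edges. Let $G_P := \sum_G x^{|G|}$, where $G$ runs over the plane graphs on $P$
and $|G|$ is the number of edges of $G$. Hence $\pg(P) = G_P(1)$. A set of two
points has $h(P) = 2$, $e(P) = 1$, and $G_P = 1 + x$.

\subsubsection{Sorting around a hull vertex}
Let $P$ have $n \geq 3$ points, set $m := n - 3$, and fix a hull vertex $o$.
Choose coordinates such that $o$ is the origin and the other points lie in the
half-plane $Y > 0$, and apply the projective map $(X, Y) \mapsto (X/Y, 1/Y)$.
On this half-plane, it preserves segments, crossings, and convex hulls. It sends
the segment from a point $p$ to $o$ onto the vertical ray going up from the image
of $p$. We use this picture until the end of the Section.
\smallskip

The points of $P \setminus \{o\}$ now have distinct abscissas. We call them
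$p_0, p_1, \dots, p_{m + 1}$ from left to right. The hull vertices of $P$ other
than $o$ are the vertices of the lower hull of $\{p_0, \dots, p_{m + 1}\}$.

\subsubsection{Reduced sets}
Let $A \subseteq [m]$. The {\em blocks} of $A$ are the sets
$\{p_a, p_{a + 1}, \dots, p_b\}$, where $a < b$ are consecutive elements of
$A \cup \{0, m + 1\}$. The {\em roof} of $A$ is the concatenation of the upper
hulls of its blocks. This is a polygonal line going from $p_0$ to $p_{m + 1}$,
from left to right. Every point $p_j$ is either one of its vertices or lies
strictly below it.
\smallskip

A vertex of the roof other than its two ends is a {\em valley} if the slope
increases at this vertex, and a {\em peak} if it decreases. By general position,
one of these two cases occurs. Since upper hulls are concave, the index of any
valley belongs to $A$. We say that $S \subseteq [m]$ is {\em reduced} if $p_s$ is
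a valley of the roof of $S$ for all $s \in S$. In this case, $C(S)$ denotes the
set of indices of the peaks, and we put
\begin{equation}
    \mathcal{A}(S) := \{A : S \subseteq A \subseteq S \cup C(S)\}.
\end{equation}

\begin{Lemma} \label{lem:partition}
    Every subset of $[m]$ belongs to $\mathcal{A}(S)$ for exactly one reduced
    set $S$.
\end{Lemma}
\begin{proof}
    Let $A \subseteq [m]$ and let $S \subseteq A$ be the set of indices of the
    valleys of the roof of $A$. Over a block of $S$, this roof is concave, has
    its vertices in the block, and has no point of the block above it. It is
    thus the upper hull of the block. Hence $A$ and $S$ have the same roof. It
    follows that $S$ is reduced and that $A \setminus S \subseteq C(S)$.
    \smallskip

    Conversely, suppose that $S$ is reduced and $A \in \mathcal{A}(S)$. When a
    block is cut at vertices of its upper hull, the pieces of this upper hull
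    are the upper hulls of the new blocks. Therefore $A$ and $S$ have the same
    roof, and $S$ must be the set of indices of its valleys.
\end{proof}
\medskip

\subsection{Assembling plane graphs}

\subsubsection{A recursive inequality}

\begin{Proposition} \label{prop:assembly}
    One has
    \begin{equation} \label{eq:assembly}
        G_P \succeq \sum_{S \text{ reduced}}
        x^{|S|} \, (1 + x)^{e(P) - |S| - \sum_B e(B)} \prod_B G_B,
    \end{equation}
    where $B$ runs over the blocks of $S$. All exponents in this formula are
    nonnegative.
\end{Proposition}
\begin{proof}
    Fix a reduced set $S$. Consider the edges of the convex hulls of its blocks,
    together with the edges joining $o$ to all vertices of its roof. The hulls
    of the blocks lie in vertical strips with disjoint interiors, and the edges
    at $o$ lie above the roof. These edges thus form a plane graph, which we
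    extend to a triangulation $T$ of $P$.
    \smallskip

    The only points of $P$ in the hull of a block $B$ are those of $B$, and the
    boundary of this hull belongs to $T$. Hence $T$ restricts to a triangulation
    of $B$, and no other edge of $T$ meets the interior of $\conv(B)$. Let $R$ be
    obtained from $T$ by removing the edges of all these restrictions and the
    edges $o p_s$ for $s \in S$. Distinct blocks share at most one point, so
    \begin{equation}
        |R| = e(P) - |S| - \sum_B e(B).
    \end{equation}

    Now let $G$ be the union of the edges $o p_s$ for $s \in S$, an arbitrary
    subset of $R$, and an arbitrary plane graph on each block. By what precedes,
    $G$ is a plane graph. Different choices give different graphs, and their
    generating polynomial is the term of index $S$ in \eqref{eq:assembly}.
    \smallskip

    It remains to check that $G$ determines $S$. If $p_j$ is not a vertex of the
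    roof, then $o p_j$ crosses an edge of the roof, so it does not belong to $T$.
    Therefore the set $\{j \in [m] : o p_j \in G\}$ belongs to $\mathcal{A}(S)$.
    By Lemma \ref{lem:partition}, it determines $S$.
\end{proof}

\subsubsection{The main inequality}
For $h \geq 2$ and $i \geq 0$, let
\begin{equation} \label{eq:L}
    L_{h, i} := (1 + x)^{h + 2i - 1} \, \Phi(\LH^{h - 2} \LI^i).
\end{equation}
If $h = h(P)$ and $i = i(P)$, the exponent of $1 + x$ in this definition is
$e(P) - (|P| - 2)$.

\begin{Theorem} \label{thm:bound}
    Let $P$ be a set in general position with $h$ hull vertices and $i$ interior
    points. Then $G_P \succeq L_{h, i}$.
\end{Theorem}
\begin{proof}
    We use induction on $n = |P|$. For $n = 2$, both sides are $1 + x$. Let
    $n \geq 3$, and let $w$ be the word of length $m$ such that $w_j = \LH$ if
    and only if $p_j$ is a hull vertex of $P$. It has $h - 3$ letters $\LH$ and
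    $i$ letters $\LI$.
    \smallskip

    Let $S$ be a reduced set. For a block $B = \{p_a, \dots, p_b\}$ of $S$, let
    $w^B$ be the word which records in the same way which of
    $p_{a + 1}, \dots, p_{b - 1}$ are hull vertices of $B$. Since $p_a$ and $p_b$
    are hull vertices of $B$, this word has $h(B) - 2$ letters $\LH$ and $i(B)$
    letters $\LI$. As $|B| < n$, the induction hypothesis and \eqref{eq:umbral}
    give
    \begin{equation}
        G_B \succeq (1 + x)^{e(B) - |w^B|} \, \Phi(w^B).
    \end{equation}
    The lengths of the words $w^B$ add up to $m - |S|$. Hence, by
    Proposition \ref{prop:assembly},
    \begin{equation} \label{eq:after_induction}
        G_P \succeq (1 + x)^{e(P) - m}
        \sum_{S \text{ reduced}} x^{|S|} \prod_B \Phi(w^B).
    \end{equation}

    Let us compare $w^B$ with the factor $w_{a + 1} \dots w_{b - 1}$ of $w$.
    A hull vertex of $P$ which belongs to $B$ is a hull vertex of $B$. Thus
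    $w^B$ is obtained from this factor by changing some letters $\LI$ into $\LH$.
    Let $p_j$ be a peak with $a < j < b$. It lies strictly above the segment
    joining its two neighbours on the roof, so it is an interior point of $P$.
    It is also a vertex of the upper hull of $B$. The letter of index $j$ is
    therefore among those which are changed.
    \smallskip

    We can thus apply Proposition \ref{prop:absorption} in each block, with the
    positions of the peaks. The product of the resulting inequalities is
    \begin{equation}
        x^{|S|} \prod_B \Phi(w^B) \succeq
        \sum_{A \in \mathcal{A}(S)} x^{|A|} \, \Phi_A(w).
    \end{equation}
    Let us insert this in \eqref{eq:after_induction}. By Lemma \ref{lem:partition}
    and Proposition \ref{prop:cuts},
    \begin{equation}
        G_P \succeq (1 + x)^{e(P) - m} \sum_{A \subseteq [m]} x^{|A|} \, \Phi_A(w)
        = (1 + x)^{e(P) - m - 1} \, \Phi(\LH w).
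    \end{equation}
    Since $m + 1 = n - 2$, the right-hand side is $L_{h, i}$.
\end{proof}
\medskip

\section{Extremal sets and growth rates} \label{sec:extremal}
In this last Section, we find the sets which attain the bound of
Theorem \ref{thm:bound} and we estimate its size. From now on, $h \geq 3$ and
$n = h + i$.
\medskip

\subsection{The case of equality}

\subsubsection{Convex position}
Let $K_n$ be the polynomial $G_P$ of a set $P$ of $n$ points in convex position.

\begin{Lemma} \label{lem:convex}
    One has $K_n = L_{n, 0}$ for all $n \geq 2$. Moreover,
    \begin{equation} \label{eq:inclusion_exclusion}
        L_{h, i} = (1 + x)^i \sum_{j = 0}^i (-1)^j \binom{i}{j}
        (x + x^2)^j \, K_{n - j}.
    \end{equation}
\end{Lemma}
\begin{proof}
    The first assertion is clear for $n = 2$. For $n \geq 3$, classify the plane
    graphs on a convex $n$-gon by the set $A$ of indices $j \in [m]$ such that
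    the diagonal $o p_j$ is present. The rest of the graph consists of an
    arbitrary subset of the two sides at $o$ and an arbitrary plane graph on each
    block of $A$. The numbers $|B| - 1$ add up to $n - 2$ over these blocks.
    By induction and Proposition \ref{prop:cuts},
    \begin{equation}
        K_n = (1 + x)^n \sum_{A \subseteq [m]} x^{|A|} \, \Phi_A(\LH^m)
        = (1 + x)^{n - 1} \varphi(t^{n - 2}) = L_{n, 0}.
    \end{equation}
    To obtain \eqref{eq:inclusion_exclusion}, expand $(t - x)^i$ in
    $L_{h, i} = (1 + x)^{n - 1 + i} \varphi(t^{h - 2} (t - x)^i)$.
\end{proof}

\subsubsection{Quasi-convex sets}
Following \cite{KVY21}, we say that an interior point $q$ of $P$ is {\em close}
to a hull edge $ab$ if it lies inside the triangle $abz$ for all
$z \in P \setminus \{a, b, q\}$. The set $P$ is {\em quasi-convex} if each of its
interior points is close to some hull edge.
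\smallskip

Two distinct points cannot be close to the same edge, since each would be nearer
to its line than the other. A quasi-convex set thus satisfies $i \leq h$.
Conversely, when $i \leq h$, one obtains a quasi-convex set by choosing $i$ sides
of a convex $h$-gon and placing an interior point sufficiently near the midpoint
of each. For $i = h$, this is the set known as the double circle.

\begin{Proposition} \label{prop:quasi_convex}
    If $P$ is quasi-convex, then $G_P = L_{h, i}$.
\end{Proposition}
\begin{proof}
    For each interior point $q$, choose a hull edge $ab$ to which it is close,
    and call it the {\em base} of $q$. The triangle $aqb$ contains no other point
    $z$ of $P$, because $abz$ would not contain $q$.
    \smallskip

    No segment $yz$ with endpoints in $P$ crosses a side of this triangle. This
    is clear for $ab$. Suppose that $yz$ crosses $aq$. Neither $y$ nor $z$ is $b$,
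    since $q$ is close to $ab$. The segment $yz$ then has to leave the triangle
    through $qb$, so its line separates $q$ from $a$ and $b$. This contradicts the
    fact that $q$ is inside $aby$. The side $qb$ is treated in the same way.
    \smallskip

    Removing all these triangles from $\conv(P)$ leaves a simple polygon with
    vertex set $P$, which contains all segments other than the $i$ bases. Two of
    these segments cross if and only if their endpoints alternate along the
    polygon. A plane graph on $P$ is therefore the same as a subset of the bases,
    together with a plane graph on a convex $n$-gon which avoids the $i$ diagonals
    corresponding to the bases.
    \smallskip

    Any $j$ of these diagonals cut off $j$ triangles from the convex $n$-gon, and
    they are sides of the remaining $(n - j)$-gon. The plane graphs containing
    them are thus counted by
    \begin{equation}
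        (1 + x)^{2j} \left(\frac{x}{1 + x}\right)^j K_{n - j}
        = (x + x^2)^j \, K_{n - j}.
    \end{equation}
    By inclusion-exclusion, $G_P$ is the right-hand side of
    \eqref{eq:inclusion_exclusion}.
\end{proof}

\subsubsection{Description of the extremal sets}

\begin{Lemma} \label{lem:triangles}
    An interior point $q$ of $P$ lies inside at least $n - 3$ triangles with
    vertices in $P$. If there are exactly $n - 3$ such triangles, then $q$ is
    close to a hull edge.
\end{Lemma}
\begin{proof}
    Let $abc$ be a triangle with $q$ inside it and let $z$ be one of the $n - 4$
    other points. The vector $q - z$ lies in one of the three cones spanned by
    two of $a - q$, $b - q$, and $c - q$. Hence $z$ can replace one of $a$, $b$,
    and $c$ so that the new triangle still contains $q$. Together with $abc$,
    this gives $n - 3$ triangles.
    \smallskip

    Suppose that there is no other one. As $abc$ was arbitrary, any two triangles
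    containing $q$ share two vertices. All points $z$ must then replace the same
    vertex, say $c$. Thus $q$ is inside $abz$ for all
    $z \in P \setminus \{a, b, q\}$. All these points are on the same side of the
    line $ab$ as $q$, so $ab$ is a hull edge and $q$ is close to it.
\end{proof}

\begin{Theorem} \label{thm:equality}
    Let $P$ be a set in general position with $h$ hull vertices and $i$ interior
    points. Then $\pg(P) \geq L_{h, i}(1)$, with equality if and only if $P$ is
    quasi-convex. When $i \leq h$, the least number of plane graphs with $k$ edges
    on such a set is the coefficient of $x^k$ in $L_{h, i}$, for every $k$.
\end{Theorem}
\begin{proof}
    By Theorem \ref{thm:bound} and Proposition \ref{prop:quasi_convex}, we only
    have to show that $\pg(P) = L_{h, i}(1)$ forces $P$ to be quasi-convex. Since
    $G_P \succeq L_{h, i}$, this equality implies $G_P = L_{h, i}$. Let us compare
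    the coefficients of $x^2$.
    \smallskip

    Write $K_n = 1 + N x + g x^2 + \cdots$, where $N := \binom{n}{2}$. Four points
    determine one crossing if they are in convex position, and none otherwise.
    The coefficient of $x^2$ in $G_P$ is thus $g + \nu$, where $\nu$ is the number
    of pairs formed by a triangle with vertices in $P$ and a point of $P$ inside
    it. On the other hand, the sum in \eqref{eq:inclusion_exclusion} begins with
    \begin{equation}
        1 + (N - i) x + \left(g - i (N - n + 2) + \binom{i}{2}\right) x^2.
    \end{equation}
    After multiplication by $(1 + x)^i$, the coefficient of $x^2$ becomes
    $g + i (n - 3)$. Hence $\nu = i (n - 3)$. By Lemma \ref{lem:triangles}, every
    interior point is close to a hull edge.
\end{proof}

The first values of the minimum are shown in Table \ref{tab:values}.
\begin{table}[ht]
    \centering
    \begin{tabular}{c|r|r|r|r|r}
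        $n$ & $i = 0$ & $i = 1$ & $i = 2$ & $i = 3$ & $i = 4$ \\ \hline \hline
        $4$ & $48$ & $64$ & & & \\
        $5$ & $352$ & $512$ & $768$ & & \\
        $6$ & $2880$ & $4352$ & $6656$ & $10240$ & \\
        $7$ & $25216$ & $38912$ & $60416$ & $94208$ & \\
        $8$ & $231168$ & $361472$ & $567296$ & $892928$ & $1409024$
    \end{tabular}
    \bigskip
    \caption{The least number of plane graphs on $n$ points of which
    $i \leq n/2$ are interior.}
    \label{tab:values}
\end{table}
\medskip

\subsection{Growth rates}
Recall that $\alpha = 6 + 4\sqrt{2}$ and $\beta = 8 + 8\sqrt{2}$.

\subsubsection{The size of the lower bound}

\begin{Proposition} \label{prop:estimate}
    There are absolute constants $c, c' > 0$ such that, for all $h \geq 3$ and
    $i \geq 0$,
    \begin{equation}
        c \, n^{-3/2} \alpha^h \beta^i \leq L_{h, i}(1)
        \leq c' \, n^{-3/2} \alpha^h \beta^i.
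    \end{equation}
\end{Proposition}
\begin{proof}
    Set $x = 1$. Let $\sigma$ be the measure with density $\sqrt{4 - s^2}/(2\pi)$
    on $[-2, 2]$. Its odd moments vanish and its moment of order $2j$ is the
    Catalan number $\operatorname{Cat}_j$. Using \eqref{eq:F} and choosing the
    positions of the level steps in the paths counted by $M$, we get
    \begin{equation}
        \varphi(t^{k + 1})
        = 2 \sum_{j \geq 0} \binom{k}{2j} \operatorname{Cat}_j 2^j \, 3^{k - 2j}
        = 2 \int (3 + \sqrt{2} s)^k \, d\sigma(s).
    \end{equation}
    By linearity,
    \begin{equation}
        L_{h, i}(1) = 2^{h + 2i} \int (3 + \sqrt{2} s)^{h - 3}
        (2 + \sqrt{2} s)^i \, d\sigma(s).
    \end{equation}
    Put $s = 2 - y$. Up to a positive absolute constant, this is
    $\alpha^h \beta^i$ times
    \begin{equation} \label{eq:integral}
        \int_0^4 (1 - \kappa_1 y)^{h - 3} (1 - \kappa_2 y)^i
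        \sqrt{y (4 - y)} \, dy,
    \end{equation}
    where $\kappa_1 := \sqrt{2}/(3 + 2\sqrt{2})$ and
    $\kappa_2 := \sqrt{2}/(2 + 2\sqrt{2})$ both lie between $0.2$ and $0.3$.
    \smallskip

    On $[0, 2]$, the product of the two powers lies between $(1 - 0.3 y)^{n - 3}$
    and $(1 - 0.2 y)^{n - 3}$. This interval thus contributes $\Theta(n^{-3/2})$
    to \eqref{eq:integral}, uniformly in $h$ and $i$. On $[2, 4]$, the same product
    has absolute value at most $0.6^{n - 3}$. This proves the statement for large
    $n$. The remaining pairs $(h, i)$ are finitely many and satisfy
    $L_{h, i}(1) > 0$.
\end{proof}

\subsubsection{A construction for any hull size}
The next construction extends to all $h$ the example of growth rate $2\alpha$
with a triangular hull \cite{LMS24,CSSZ26}.

\begin{Proposition} \label{prop:construction}
    For all $h \geq 3$ and $i \geq 0$, there is a set $P$ with $h$ hull vertices
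    and $i$ interior points such that $\pg(P) \leq 2^i K_n(1)$.
\end{Proposition}
\begin{proof}
    We may assume that $i \geq 1$. Let $a$, $b$, and $c$ be consecutive vertices
    of a convex $h$-gon. Place $q_1, \dots, q_i$ inside the triangle $abc$ so that
    all points other than $b$ form a convex polygon in which
    $a, q_1, \dots, q_i, c$ are consecutive. Take these points so near to $a$ that
    all diagonals of the $h$-gon issued from $b$ cross $q_i c$.
    \smallskip

    The union of this convex polygon and the triangle $q_i b c$ is a simple
    $n$-gon. It contains all segments except the $i$ segments
    $ba, bq_1, \dots, bq_{i - 1}$. After these are deleted, a plane graph has no two
    edges whose endpoints alternate along the $n$-gon. There are at most $K_n(1)$
    graphs with this property.
\end{proof}

\subsubsection{Sets with small hulls}

\begin{Theorem} \label{thm:growth}
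    Let $\mu(h, i)$ be the least number of plane graphs on a set in general
    position with $h$ hull vertices and $i$ interior points. There are absolute
    constants $c, c' > 0$ such that
    \begin{equation}
        c \, n^{-3/2} \alpha^h \beta^i \leq \mu(h, i)
        \leq c' \, n^{-3/2} \alpha^h (2\alpha)^i.
    \end{equation}
    If $i \leq h$, then $\mu(h, i) = \Theta(n^{-3/2} \alpha^h \beta^i)$.
    If $h = o(n)$, then $\mu(h, i) \geq \beta^{n - o(n)}$, and in particular
    $\mu(h, i) = \Omega(19.31^n)$.
\end{Theorem}
\begin{proof}
    The lower bound and the case $i \leq h$ follow from Theorem \ref{thm:equality}
    and Proposition \ref{prop:estimate}. The upper bound follows from
    Proposition \ref{prop:construction}, together with
    Proposition \ref{prop:estimate} applied to $K_n = L_{n, 0}$. Finally,
    $\alpha^h \beta^i = \beta^n (\alpha/\beta)^h$ and $\beta > 19.31$.
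\end{proof}
\medskip

\end{document}
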